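# The number of real structures on ordinary abelian varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $q=p^m$. By Deligne [D] and Howe [How], an embedding $\varepsilon:W(\overline{\mathbb F}_p)\to\mathbb C$ identifies principally polarized ordinary abelian varieties of dimension $n$ over $\mathbb F_q$ with triples $(T,F,\omega)$. Here $T$ is a lattice of rank $2n$, $F$ is the Frobenius, and $\omega$ is a unimodular symplectic form, positive for a CM type $\Phi_\varepsilon$ on $\mathbb Q[F]$. Goresky and Tai [GT] call an involution $\tau$ of $T$ a *real structure* if
$$\tau F\tau=V:=qF^{-1},\qquad \omega(\tau x,\tau y)=-\omega(x,y).$$
These objects are their characteristic $p$ counterpart to the points of a locally symmetric space for $\mathrm{GL}_n(\mathbb R)$. For $p\nmid N$, a *level $N$ structure* is a basis of $T/NT$ in which $F=I$, $\omega$ is standard and $\tau=\mathrm{diag}(-I,I)$.

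Let $\mathcal N(q)$ be the number of isomorphism classes with real structure and level $N$ structure. Goresky and Tai prove that it is finite. Their main theorem expresses it, for $p\ne2$ and $N$ even, as a sum of orbital integrals over a set of conjugacy classes which depends on $\varepsilon$. They ask whether the associated zeta function is rational.

**1.2.** We evaluate this number asymptotically, for every $p$ and $N$, and answer the question. Put $e=1$ for $m$ odd and $e=2$ for $m$ even. Call $q$ *admissible* if $q\equiv1$ modulo $N$ (for $N$ odd) or modulo $2N$ (for $N$ even). For other $q$ one has $\mathcal N(q)=0$.

**1.3. Theorem.** *Fix $p$, $N$ and $n\neq2$. As $q\to\infty$ through admissible powers of $p$,*
$$\mathcal N(q)\sim c(q)\,q^{n(n+1)/4}(\log q)^e,$$
*uniformly in $\varepsilon$. The constant $c(q)$, given in Theorem 7.1, is positive, periodic in $m$, and independent of $\varepsilon$.*

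**1.4. Theorem.** *For every $n\geq 1$, $p$, $N$ and $\eta>0$ one has $\mathcal N(q)\ll q^{n(n+1)/4+\eta}$. For every power $q$ of $p$, the series*
$$Z(t)=\exp\sum_{j\ge1}\mathcal N(q^j)t^j/j$$
*has radius of convergence $q^{-n(n+1)/4}$ and has no meromorphic continuation to a larger disc. In particular it is not rational.*

The restriction on $n$ in Theorem 1.3 cannot be removed.

**1.5. Proposition.** *For $n=2$ and $N=1$ there exist $p$ and $\varepsilon$ for which the formula of Theorem 7.1 is false.*

**1.6.** The proof of Theorem 1.3 has two parts. First we count over all CM types at once and obtain an upper bound with the sharp constant (§§4–6). Then Poisson summation and positivity show that this bound is attained, and is shared equally among the CM types (§7).

For $n=1$ the count reduces to divisor sums [GT] of the kind evaluated by Hooley [Hoo]. We know of no earlier estimate for $n\geq2$. The nearest results count pairs of symmetric matrices, one of which has fixed or small determinant [BG, BHS, Si, SSSV]. We use the same dictionary with ideal classes [Wo], and the Kostant vectors of §5 define the distinguished orbits of [BG].

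Several other ideas are borrowed. Proposition 4.4 imitates the deformation theory of real Higgs bundles [Hi]. Appendix A is modelled on the height inequalities of [EMM] and the choice of scales in [DFSU]. The splitting of Siegel's formula into two Euler products is as in [IS], and the use of nonnegative Fourier coefficients in §7 is a device of Wiener.

## 2. Real Deligne modules

**2.1.** Put
$$X=\sqrt q,\qquad d=n(n+1)/2,\qquad r=p^{\lfloor m/2\rfloor},\qquad \mathcal L=(n\log q/e)^e.$$
Let $\chi$ be the character of $\mathbb Q(\sqrt q)$ and let $\Psi=\{1,\chi\}$, a singleton when $m$ is even. Implied constants may depend on $n,p,N,\eta$.

A *module* is a quadruple $(T,F,\omega,\tau)$ as in §1.1 which is positive for *some* CM type. Thus $\omega(Fx,y)=\omega(x,Vy)$, and $T\otimes\mathbb Z_p=T_1\oplus T_2$ with $F$ invertible on $T_1$ and $V$ invertible on $T_2$. There is a complex structure $J\in\mathbb R[F]$ for which $|x|^2=\omega(x,Jx)$ is positive definite, and $\tau$ and $F/X$ are isometries. Automorphism groups have bounded order. The *mass* of a set of modules is $\sum1/|\mathrm{Aut}|$. The *flip* of a module replaces $\tau$ by $-\tau$.

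The eigenlattices $T^\pm$ of $\tau$ are orthogonal Lagrangians, dual to one another up to a factor $2$. Set
$$\beta=F+V,\qquad\iota=F-V,\qquad\sigma=\tau F.$$
Then $\beta$ preserves $T^\pm$, while $\iota$ is injective, exchanges them, and satisfies $\iota^2=\beta^2-4q$. Both $\tau$ and $\sigma$ lie in $\mathfrak{sp}(T)$. Also $\sigma^2=q$, and $\sigma$ has rank $n$ modulo $p$. The characteristic polynomial $h$ of $\beta|T^+$ has its roots in $(-2X,2X)$, and $p\nmid h(0)$. Since $J\in\iota\mathbb R[\beta]$, every nonzero $x\in T$ satisfies
$$\omega(x,\beta^j\iota x)\ne0\quad\text{for some }j<n.\tag{2.1.1}$$
In particular $|x|\gg X^{-n/2}$.

**2.2. The mirror.** Let $T$ be unimodular, and let $\sigma\in\mathfrak{sp}(T)$ have square $q$ and rank $n$ modulo $p$. Its elementary divisors are $1$ and $q$, each $n$ times. So $T'=T+r^{-1}\sigma T$ satisfies $T'/T\cong(\mathbb Z/r)^n$, is unimodular for $r\omega$, and is preserved by $\sigma/r$.

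For a module, $T'\otimes\mathbb Z_p=T_1\oplus r^{-1}T_2$. If $m$ is even then $(T',V,r\omega,\sigma/r)$ is again a module, the *mirror*. This operation is an involution on isomorphism classes. An eigenvector of $\sigma$ in $T$ has $T_1$-component divisible by $r$, so the eigenlattices of the mirror are $r^{-1}(T\cap\ker(\sigma\mp r))$.

**2.3. Coordinates.** Write $L=T^+$ and identify $T^-_{\mathbb Q}$ with $L^*_{\mathbb Q}$. The form $C(x,y)=\frac12\omega(x,\iota y)$ on $L$ is symmetric and integral, and $\beta|L=2SC$ with $S$ symmetric and rational. On $L_{\mathbb Q}\oplus L_{\mathbb Q}^*$ we have
$$\sigma=\sigma(C,S)=\begin{pmatrix}SC&SCS-qC^{-1}\\-C&-CS\end{pmatrix},\qquad T=\begin{pmatrix}I&M\\0&I\end{pmatrix}(L\oplus L^*),$$
with $M\in\frac12\mathrm{Sym}_n(\mathbb Z)/\mathrm{Sym}_n(\mathbb Z)$. Thus modules correspond to $\mathrm{GL}_n(\mathbb Z)$-orbits of triples $(C,S,M)$ for which $\sigma(C,S+M)$ is integral, $p\nmid\det(2SC)$, and positivity holds.

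After shrinking the metric on $L_{\mathbb R}$ along the eigenspaces of $\beta$, there is an orthonormal basis in which $(C/X,S)$ lies in the compact set
$$\mathcal K=\{(\mathrm{diag}(s_i),\mathrm{diag}(s_ia_i)):s_i=\pm1,\ |a_i|\le1\}.$$
The roots of $h$ are the $2Xa_i$. When they are distinct, the $2^n$ *signatures* $s=(s_i)$ correspond bijectively to the CM types.

## 3. Local masses

**3.1.** An *$\ell$-adic module* is given by the same data over $\mathbb Z_\ell$, without archimedean conditions. Put $\Delta(h)=\mathrm{disc}(h)\,h(2X)h(-2X)$. For a function $\varphi$ of $\ell$-adic modules, $\psi\in\Psi$ and $\Delta(h)\neq0$, let
$$O^\psi_\ell(h,\varphi)=\sum\varphi\cdot\psi_\ell(\det C)/|\mathrm{Aut}|,$$
summed over the $\ell$-adic modules with polynomial $h$. Let $u_N$ be the function which counts level $N$ structures.

We also regard $\varphi$ as a function of $(C,S)$, by summing over $M$. Differentiating the action at a diagonal pair gives $dC\,dS=\pm2^{n-d}dg\,dh$, where $dg$ is the standard invariant form on $\mathrm{GL}_n$ and $dh$ is the form on coefficients. Hence
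$$\int O_\ell^1(h,\varphi)\,dh=\frac{|2|_\ell^{d-n}}{\mathrm{vol}\,\mathrm{GL}_n(\mathbb Z_\ell)}\int\varphi\,dC\,dS.\tag{3.1.1}$$
The same submersion shows that $O^\psi_\ell(h,u_N)$ is locally constant in $(h,q)$ where $\Delta\ne0$. Define
$$\mathfrak S(q)=\sum_{\psi\in\Psi}\ \prod_\ell(1-\ell^{-1})^e\int O_\ell^\psi(h,u_N)\,dh,$$
with the primes taken in increasing order.

**3.2. Lemma.**

1. *The integrals in $\mathfrak S(q)$ are finite and periodic in $m$, with a common period. For $\varphi=1$, the distribution of $v_\ell(\det C)$ depends only on the parity of $m$.*
2. *If $\ell\nmid2p$ then $\chi_\ell(\det C)=1$ for every $\ell$-adic module, and*
$$\int O^1_\ell(h,1)\,dh=\prod_{i=1}^n\frac{1+\ell^{-i}}{1-\chi(\ell)^i\ell^{-i}}.$$
*The $h$ with $\ell^2\mid\Delta(h)$ contribute $O(\ell^{-2})$.*
3. *If $q$ is admissible then $\mathfrak S(q)>0$. Otherwise $\mathcal N(q)=0$.*

*Proof.* The Siegel parabolic is transitive on the open set $\det C\neq0$ of the variety $\{\sigma\in\mathfrak{sp}_{2n}:\sigma^2=q\}$, and it preserves $dC\,dS$. So this form is the invariant volume form of the variety. The integral points form a compact set, which gives finiteness.

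For $\ell\ne p$, multiplying $\sigma$ by a power $u$ of $p$ replaces $q$ by $u^2q$ and preserves the measure. If $u$ is a square and $u\equiv1\pmod N$, it also preserves $u_N$ and $\psi_\ell(\det C)$. A $p$-adic module is the same as a unimodular $C$ with an invertible self-adjoint $\beta$, because $F|T_1$ is the unit root of $x^2-\beta x+q$. This description does not involve $q$, and (1) follows.

In (2), the cokernel of $C$ is killed by $\beta^2-4q$, so it has even length when $\chi(\ell)=-1$. The variety is smooth over $\mathbb Z_\ell$, and it is the quotient of $\mathrm{Sp}_{2n}$ by $\mathrm{GL}_n$ or by the unramified unitary group. Counting its points modulo $\ell$ and applying (3.1.1) gives the product, which is $1+(1+\chi(\ell))/\ell+O(\ell^{-2})$.

If $\ell^2\nmid\Delta(h)$ then $\mathbb Z_\ell[\beta]$ is maximal, and $O^1_\ell(h,1)$ is the number of ideals dividing $\beta^2-4q$. Such $h$ have measure $1-O(\ell^{-2})$. Among them this number is $2$ on a set of measure $(1+\chi(\ell))/\ell+O(\ell^{-2})$ and is $1$ elsewhere. Subtraction completes (2), and shows that the products in $\mathfrak S(q)$ converge.

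A level structure forces $F\equiv V\equiv I$, so $q\equiv1\pmod N$. If $N$ is even it also forces $T=T^+\oplus T^-$. The diagonal block $A$ of $F$ then satisfies $A\equiv I\pmod N$ and $A^2\equiv q\pmod{N^2}$, so $q\equiv1\pmod{2N}$.

Conversely, for admissible $q$ and $\ell\mid N$ these two congruences have a scalar solution in $\mathbb Z_\ell$. Sums of modules with $n=1$ then give an open set on which $u_N>0$. Finally, $\mathfrak S(q)$ is a positive multiple of the measure of the local data with $\prod_{\ell\mid2p}\chi_\ell(\det C)=1$. This set is nonempty and open, because $\det C$ can be any unit at $p$. ∎

## 4. An upper bound

**4.1.** For a lattice $\Lambda$ in a Euclidean space of bounded dimension, let $[\Lambda]$ be the number of its points in the unit ball. In terms of successive minima, $[\Lambda]\asymp\prod\max(1,\lambda_i^{-1})$. If $\Lambda'\subset\Lambda$ then $[\Lambda]/[\Lambda']$ is comparable to the number of cosets of $\Lambda'$ which meet the unit ball. Therefore
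$$[\Lambda'']/[\Lambda'\cap\Lambda'']\ll[\Lambda]/[\Lambda']\qquad(\Lambda',\Lambda''\subset\Lambda).\tag{4.1.1}$$

Let $\mathcal A=\mathrm{Sp}_{2n}(\mathbb R)/\mathrm{Sp}_{2n}(\mathbb Z)$ be the space of unimodular symplectic lattices in $\mathbb R^{2n}$, and put $\mathfrak g_T=\mathfrak{sp}(T)$. Reduction theory gives the following facts. Each $T\in\mathcal A$ has an almost orthogonal symplectic basis with lengths $\asymp t_i^{\mp1}$, where $t_1\ge\dots\ge t_n\ge1$. One has $[\mathfrak g_T]\asymp\prod_{\alpha>0}\alpha(t)$. A ball of fixed radius about $T$ has measure $\asymp[\mathfrak g_T]^{-1}$. The image of $[\mathfrak g_T]\,dT$ in the coordinates $t$ is $\ll\prod dt_i/t_i$.

Up to bounded index, $\mathfrak g_T$ is the lattice of symmetric tensors in $T\otimes T$. Write $x\cdot z=x\otimes z+z\otimes x$. If $s\in\mathfrak g_T$ has nonzero scalar square, let $\mathfrak h(s)$ and $\mathfrak p(s)$ be its commutant and anticommutant in $\mathfrak{sp}_{2n}$. They are defined by $(s\otimes1)y=\mp(1\otimes s)y$ respectively. A subscript $T$ denotes intersection with $\mathfrak g_T$. Put
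$$\mathcal S_k(T)=\{s\in\mathfrak g_T:s^2=k,\ \|s\|\le2\sqrt k\}.$$

For a power $P$ of $p$, let $H_P(T)$ be the set of $T'\supset T$ with $T'/T\cong(\mathbb Z/P)^n$ on which $P\omega$ is unimodular. We rescale them by $\sqrt P$ so that they lie in $\mathcal A$. The relation is then symmetric, and $|H_P(T)|\asymp P^d$. The following is proved in Appendix A.

**4.2. Proposition.** *Let $\nu(T',T)=[\mathfrak g_{T'}]/[\mathfrak g_T\cap\mathfrak g_{T'}]$. Uniformly in $T$,*
$$I_P(T):=\sum_{T'\in H_P(T)}\nu(T',T)\ll P^{d+\eta}.$$

**4.3. Lemma.** *For $k\in\{1,p\}$ one has $\sum_{s\in\mathcal S_k(T)}[\mathfrak p(s)_T]^{-1}\ll1$. Hence $\sum_{s\in\mathcal S_k(T)}[\mathfrak h(s)_T]\ll[\mathfrak g_T]$.*

*Proof.* Every $s$ preserves the flag defined by the gaps larger than $2\sqrt k$ between successive minima of $T$. There are $O(1)$ possible actions on the graded pieces. If $s$ and $s'$ have the same action, then $s^{-1}s'$ is unipotent and symplectic, and is inverted by conjugation with $s$. Its logarithm determines $s'$, and is an element of $\mathfrak p(s)$ with bounded norm and bounded denominator. So the class of $s$ has $\ll[\mathfrak p(s)_T]$ members. The second claim follows from $[\mathfrak h(s)_T][\mathfrak p(s)_T]\ll[\mathfrak g_T]$. ∎

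Define the *defect* of a module to be $[\mathfrak h(\tau)_T]/[\mathfrak p(\sigma)_T]$.

**4.4. Proposition.** *Every module has defect $\gg1$, and the sum of the defects of all modules is $\ll X^{d+\eta}$.*

*Proof.* Consider $\pi:\mathfrak p(\sigma)_T\to\mathfrak h(\tau)_T$, $\pi(y)=y+\tau y\tau$. An element of the kernel commutes with $F$, hence with $J$, and so is skew-adjoint. If nonzero, it is not nilpotent and has norm at least $1$. This gives the first claim.

Now fix $T\in\mathcal A$. An element $\sigma\in\mathcal S_q(T)$ of rank $n$ modulo $p$ gives $T'\in H_r(T)$ and $\sigma/r\in\mathcal S_{q/r^2}(T')$, by §2.2. By (4.1.1),
$$[\mathfrak p(\sigma)_T]^{-1}\ll\nu(T',T)\,[\mathfrak p(\sigma)_{T'}]^{-1}.$$
So Proposition 4.2 and Lemma 4.3 give $\sum_\sigma[\mathfrak p(\sigma)_T]^{-1}\ll X^{d+\eta}$.

Embed a module isometrically in $\mathbb R^{2n}$ and move it by a fixed small ball in $\mathrm{Sp}_{2n}(\mathbb R)$. This gives triples $(T,\tau,\sigma)$ with $\tau\in\mathcal S_1(T)$ and $\sigma\in\mathcal S_q(T)$, each at most $|\mathrm{Aut}|$ times. The sum of the defects is therefore
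$$\ll\int_{t_1\ll X^n}\ \sum_{\tau}[\mathfrak h(\tau)_T]\sum_\sigma[\mathfrak p(\sigma)_T]^{-1}\,dT\ll X^{d+\eta}(\log X)^n.\qquad∎$$

## 5. Modules in the cusp

**5.1.** A *Kostant vector* is a primitive $x$ in $T^+$ or $T^-$ with $\omega(x,\beta^j\iota x)=0$ for $j<n-1$. Its *multiplier* $a=\frac12\omega(x,\beta^{n-1}\iota x)$ is a nonzero integer, by (2.1.1).

Consider a sequence of modules with $X\to\infty$. Pass to a subsequence along which $\log\lambda/\log X$ converges for each successive minimum $\lambda$ that occurs below. A vector has *exponent* $c$ if its length is $X^{-c+o(1)}$. Rational data are *small* if their height is $X^{o(1)}$.

Let $c^\pm$ be the exponents of the shortest vectors of $T^\pm$, and let $c=\max(c^+,c^-)$. By duality $c^++c^-\ge0$, with equality exactly when all the minima of $T^+$ have the same exponent.

**5.2. Lemma.** *Suppose that $n\ge3$ and that the defect is $X^{o(1)}$. Along a subsequence, one of the following holds:*

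(a) *$c^++c^-=0$;*

(b) *there is a Kostant vector with small multiplier;*

(c) *$m$ is even, $c>0$, and the mirror has a vector of exponent $c+\frac12$.*

*Proof.* Let $y_1,\dots,y_k$ be the vectors of positive exponent in a reduced basis of $\mathfrak p(\sigma)_T$. They span a space of nilpotent elements, so the $\pi(y_i)$ are independent. Also $|\pi(y_i)|\ll|y_i|$. Since the defect is $X^{o(1)}$, the first $k$ minima of $\mathfrak h(\tau)_T$ have the exponents of the $y_i$, and no other minimum has positive exponent.

Hence $\pi(y_i)$ has the same exponent as $y_i$. For $s>0$, the $\pi(y_i)$ of exponent $\geq s$ are orthogonal up to small factors. They generate a subgroup of small index in the primitive sublattice of $\mathfrak h(\tau)_T$ spanned by vectors of exponent $\ge s$. Consequently:

$(*)$ *If $y_0\in\mathfrak h(\tau)_T$ has exponent $s>0$, then a small nonzero multiple of $y_0$ equals $\pi(y)$ for some $y\in\mathfrak p(\sigma)_T$ of exponent $s$.*

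Assume that (a) fails. After a flip, $c=c^+$.

*Case 1: $c^+>c^-$.* Let $z_1,\dots,z_n$ be a reduced basis of $T^-$, with exponents $c_1\ge\dots\ge c_n=-c$. Let $x\in T^+$ be primitive of exponent $c$. If $c_j>-c$, applying $(*)$ to $x\cdot z_j$ gives
$$y=b+k\,x\cdot z_j+w\in\mathfrak p(\sigma)$$
of exponent $c+c_j$. Here $k\neq0$ is small, and $b$, $w$ are integral symmetric tensors on $T^+$, $T^-$. Since every $c_i<c$, the tensor $w$ involves only $z_1,\dots,z_{j-1}$. The $T^-\otimes T^-$ component of $(\sigma\otimes1)y=(1\otimes\sigma)y$ reads
$$k(\iota x\otimes z_j-z_j\otimes\iota x)=(1\otimes\beta-\beta\otimes1)w.\tag{5.2.1}$$

For $j=1$ we have $w=0$, so $\iota x=gz_1$ with $g\in\mathbb Z$. This holds for every choice of $x$. Thus $T^+$ has only one minimum of exponent $c$, and $c_{n-1}>-c$. The $T^+\otimes T^-$ component gives $gb=-k\,x\cdot\beta x$, so $g$ divides $2k\beta x$. It then divides $2kh(0)x$ and $8kqx=2k(\beta^2-\iota^2)x$. As $h(0)$ is prime to $q$, the integer $g$ is small.

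Put $e_i=\beta^{i-1}\iota x$, $E_j=\langle e_1,\dots,e_j\rangle$ and $Z_j=\langle z_1,\dots,z_j\rangle$. We claim that $E_j$ has small index in $Z_j$ for $j\le n-1$. If this holds for $j-1$, then (5.2.1) places a small multiple of $e_1\wedge z_j$ in $\bigwedge^2E_j$. So $z_j\in E_j\otimes\mathbb Q$, and $E_j$ has rank $j$. Comparing coefficients places a small multiple of $z_j$ in $E_j+\mathbb Zz_1$. This proves the claim.

For $j\le n-1$ we have $|\omega(x,z_j)|<1$. So $Z_{n-1}=x^\perp\cap T^-$, and $x$ is a Kostant vector, with multiplier $a$ say. The functional $\omega(\beta x,\cdot)$ maps $E_{n-1}$ into $a\mathbb Z$. By duality, $\beta x\equiv\mu x\pmod{a'T^+}$ for integers $\mu,a'$ with $a/a'$ small. Then $a'$ divides $e_2-\mu e_1$. Since $n\ge3$, the lattice $E_2$ has small index in $Z_2$. So $a'$ is small, and (b) holds.

*Case 2: $c^+=c^->0$.* Let $Y=Y^+\oplus Y^-$ be spanned by the vectors of exponent $c$ in reduced bases of $T^\pm$, and use these vectors as coordinates. The space $Y$ is isotropic, so $\mathrm{Sym}^2Y$ consists of nilpotents. Hence $\pi$ is injective on $\mathfrak q=\mathfrak p(\sigma)\cap\mathrm{Sym}^2Y$. By $(*)$ it maps $\mathfrak q$ onto $Y^+\cdot Y^-$, and $\mathfrak q$ has a small basis.

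Let $W$ be the sum of the images of the elements of $\mathfrak q$. It is small and $\sigma$-stable, and $W+\tau W=Y$. Over $\mathbb R$ we have $\mathfrak q=\mathrm{Sym}^2W_+\oplus\mathrm{Sym}^2W_-$, where $W_\pm$ are the eigenspaces of $\sigma|W$. Therefore $\mathbb Q[\sigma|W]$ is the solution space of the small linear system $(s\otimes1)y=(1\otimes s)y$, $y\in\mathfrak q$. This algebra has dimension at most two, so its element $r^{-1}\sigma|W$, whose square is $1$ or $p$, is small.

Suppose that $W\cap\tau W\neq0$, and choose $u\ne0$ in it with small integer coordinates. Then $\sigma u$ and $\sigma\tau u$ are divisible by $r$ up to a small factor. So is $\beta u=\tau\sigma u+\sigma\tau u$, and hence so is $u$, because $\beta$ is invertible at $p$. This is absurd.

Thus $Y=W\oplus\tau W$. With $k=\dim W$ we get $k^2=\dim\mathfrak q\le k(k+1)/2$, so $k=1$. Hence $\sigma$ has an eigenvector $u\in T$ of exponent $c$, and $m$ is even. By §2.2 the vector $u/r$ lies in the mirror, where its exponent is $c+\frac12$. ∎

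**5.3. Lemma.** *For $n\ge3$, only $O(X^d)$ modules have a Kostant vector with $|a|\le X^{1/2}$.*

*Proof.* We may take $x\in T^+$. On $T_0=\mathbb Z[\beta]x\oplus\mathbb Z[\beta]Fx$ the form $\omega$ is $a$ times a unimodular form. So $T_0\subset T\subset a^{-1}T_0$. Given $h$ and $a$, the number of possible $T$ in which $x$ is primitive is a product $\prod_\ell\kappa_\ell(h,v_\ell(a))$, and it depends only on $h$ modulo $pa$. Each coefficient of $h$ ranges over an interval of length $\gg X$. The total is therefore
$$\ll X^d\prod_\ell\Big(1+\sum_{k\ge1}\int\kappa_\ell(h,k)\,dh\Big).$$
Two Kostant vectors in $T^+$ differ by an element of $\mathbb Q_\ell[\beta]$ with scalar square. Hence $\sum_k\kappa_\ell(h,k)\le4^nO_\ell^1(h,1)$. By Lemma 3.2 it suffices to show that $\ell\nmid a$ whenever $\ell\nmid2p$ and $\ell^2\nmid\Delta(h)$.

In that case $T^+\otimes\mathbb Z_\ell=Ix$ for a fractional ideal $I$ of the maximal order $\mathbb Z_\ell[\beta]$. The ideal $aI^2$ is integral and divides $\beta^2-4q$, so its norm is at most $\ell$. Since $n\ge3$, some unramified prime does not divide $\beta^2-4q$, and so $v_\ell(a)$ is even. Then $aI^2$ is a square, hence trivial. Primitivity of $x$ gives $\ell\nmid a$. ∎

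Fix a small $\delta>0$. Call a module *balanced* if $\lambda_n(T^+)\le X^\delta\lambda_1(T^+)$.

**5.4. Proposition.** *For $n\ne2$, all but $O_\delta(X^d)$ modules are balanced.*

*Proof.* Assume $n\ge3$. Discard a module if it, or its mirror when $m$ is even, is counted in Lemma 5.3 or has defect greater than $X^\eta$. For each $\eta>0$ this removes $O(X^d)$ modules, by Proposition 4.4.

If unbalanced modules with arbitrarily large $X$ remained for every $\eta$, we would get a sequence in case (c) of Lemma 5.2. Apply that lemma to the mirrors, whose top exponent is $c'\ge c+\frac12$. Case (b) has been discarded, and case (c) would give $c\ge c'+\frac12$. In case (a), one eigenlattice of the mirror is spanned by vectors of exponent $c'>\frac12$. The nondegenerate integral form $\omega(x,\iota y)$ would then vanish on it, which is impossible. ∎

## 6. Balanced modules

**6.1.** In §6 and §7.1–7.2 we assume $n\ne2$. Call a module *short* if $\lambda_n(T^+)\le X^{-\delta}$, and *central* if $t_1\le X^{3\delta}$. For large $X$, a balanced module is short, is the flip of a short module, or is central.

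By passing to subsequences, we may assume that $m$ has fixed parity and that $q$ converges in every $\mathbb Z_\ell$. Let $\mathcal P$ be the set of primes up to some $z\geq 2pN$.

A *weight* is a product $\varphi=\varphi_\infty\prod_{\ell\in\mathcal P}\varphi_\ell$ of nonnegative functions. Here $\varphi_\infty$ is continuous and symmetric on $\mathcal K$. Each $\varphi_\ell$ is $1$, or $u_N$, or a fixed locally constant function supported over a compact set of $h$ on which $\lim\Delta(h)\ne0$. A weight is bounded, and its finite part is invariant under $S\mapsto S+Q\,\mathrm{Sym}_n(\widehat{\mathbb Z})$ for a fixed integer $Q$. Put
$$E(\varphi)=2^{-n-1}X^d\mathcal L\,\Big(\sum_s\int\varphi_\infty\,dh\Big)\sum_{\psi\in\Psi}\prod_{\ell\in\mathcal P}(1-\ell^{-1})^e\int O^\psi_\ell(h,\varphi_\ell)\,dh,$$
where the real integral is over polynomials with roots $2a_i\in[-2,2]$.

We write $A\lesssim B$ for $A\le(1+o_z(1))B+o(X^d\mathcal L)$. Here $o_z(1)\to0$ as $z\to\infty$, independently of the weight.

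**6.2. Proposition.** *The $\varphi$-weighted mass of the short modules is $\lesssim\frac12E(\varphi)$.*

*Proof.* Choose a compact set $U\subset\mathrm{GL}_n(\mathbb R)$ and a continuous, compactly supported $f(C,S)\ge0$ with $\int_Uf(u^{-1}x)\,du\ge\varphi_\infty(x)$ on $\mathcal K$. We can make $\int f$ arbitrarily close to $2^{-d}\sum_s\int\varphi_\infty\,dh$. Away from $\mathrm{disc}(h)=0$ this is the real form of (3.1.1), since the action is proper with stabilizers of order $2^n$. The remaining part needs only a bounded function supported near a compact null set.

By unfolding, the weighted mass is at most
$$\int_{\mathrm{SL}_n(\mathbb Z)\backslash\mathrm{GL}_n^+(\mathbb R)}\ \sum_{C,S}\ \prod_\ell\varphi_\ell(C,S)\ f({}^t\!gCg/X,\ g^{-1}S\,{}^t\!g^{-1})\,dg.$$
Here the weight is $1$ outside $\mathcal P$, and $0<|\det C|\le X^n$. We need only those $g$ for which $L$ has a basis of length $\ll X^{-\delta}$. For such $g$ the sum over $S$ is a Riemann sum of mesh $\ll X^{-2\delta}$. After enlarging $f$ slightly, it is at most
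$$(\det g)^{n+1}\prod_\ell\rho_\ell(C)\int f({}^t\!gCg/X,S)\,dS,\qquad\rho_\ell(C)=\int\varphi_\ell(C,S)\,dS.$$

Now drop the restriction on $g$ and fix $D=\det C$. Put
$$\mu_\ell(D)=\frac1{\mathrm{vol}\,\mathrm{SL}_n(\mathbb Z_\ell)}\int_{\det C=D}\rho_\ell(C)\,\frac{dC}{d\det C},\qquad f_\pm=\int_{\pm\det C>0}f.$$
For $n\ge3$ the group $\mathrm{SO}(C)$ has Tamagawa number $2$ [We]. A family of local forms of determinant $D$ is global exactly when its Hasse invariants have product $1$. So the integral over $\mathrm{SL}_n(\mathbb Z)\backslash\mathrm{SL}_n(\mathbb R)$ is a sum of two Euler products, the second twisted by the Hasse invariants. For $n=1$ only the first occurs.

Integrate over $\det g$ using the variable $y=D(\det g)^2/X^n$. The first product becomes
$$\tfrac12X^d|D|^{-1}f_{\mathrm{sgn}D}\prod_\ell\mu_\ell(D).\tag{6.2.1}$$

Let $\ell\notin\mathcal P$. There are three cases.

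- If $\ell\nmid D$, then $\rho_\ell=1$ and $\mu_\ell(D)=\ell^{\dim\mathrm{SO}}/|\mathrm{SO}(C)(\mathbb F_\ell)|=1+O(\ell^{-2})$. This uses $n\neq2$.
- If $\ell\parallel D$, then $\rho_\ell=1+\chi(\ell)$, the number of square roots of $q$ by which $\beta/2$ can act on $\mathrm{coker}\,C$. So $\mu_\ell(D)=1+\chi(\ell)+O(\ell^{-1})$. For $n\geq3$ the twisted factor is $O(\ell^{-1})$, because the determinant of the unimodular part of $C$ is a square with probability $\frac12+O(\ell^{-1})$.
- The $D$ with $\ell^2\mid D$ contribute $O(\ell^{-2})$ to $\int\mu_\ell\,dD$, by Lemma 3.2(2).

Moreover $\mu_\ell(D)$ depends only on $D$ modulo squares of units. It follows that the twisted terms sum to $O(X^d)$.

Write $D=\pm D_{\mathcal P}k$ with $k$ prime to $\mathcal P$. The same estimates give $\prod_{\ell\notin\mathcal P}\mu_\ell(D)\le(1+o_z(1))b(k)$. Here $b$ is multiplicative and supported on $\chi(k)=1$, and $b=1*\chi*b'$ with $\sum_{k>1}|b'(k)|/k=o_z(1)$. Let $\psi$ be a character with $\psi^2=1$, unramified outside $\mathcal P$. Then
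$$\sum_{k\le X^n}\frac{b(k)\psi(k)}k=(1+o_z(1)+o(1))\,\frac{\mathcal L}2\prod_{\ell\in\mathcal P}(1-\ell^{-1})^e$$
if $\psi\in\Psi$, and both members of $\Psi$ give the same sum. For other $\psi$ the sum is $o(\mathcal L)$.

Expand $\prod_{\ell\in\mathcal P}\mu_\ell(D)$ in these characters of $k$, and sum (6.2.1) over $\pm D_{\mathcal P}$. The sum converges uniformly in $q$, by Lemma 3.2(1). By the product formula and (3.1.1), the coefficient of $\psi\in\Psi$ is
$$\tfrac12X^d\Big(\int f\Big)\,2^{d-n}\prod_{\ell\in\mathcal P}\int O_\ell^\psi(h,\varphi_\ell)\,dh.$$
This gives $\frac12E(\varphi)$. ∎

**6.3. Lemma.** *For small $\delta$, the number of central modules is at most $(O(\delta)+o(1))X^d\mathcal L$.*

*Proof.* Put $M_k(T)=|\mathcal S_k(T)|$. If $s\in\mathcal S_1(T)$, one eigenlattice of $s$ has a vector of length $\ll t_1^{-1}$ and the other has a vector of length $\ll t_n$. Their product lies in $\mathfrak h(s)_T$. If $s\in\mathcal S_p(T)$ and $x$ is a shortest vector, then $0\neq p\,x\cdot x-sx\cdot sx\in\mathfrak h(s)_T$. So Lemma 4.3 gives
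$$M_1\ll[\mathfrak g_T]\,t_n/t_1,\qquad M_p\ll[\mathfrak g_T]\,t_1^{-2}.$$
Hence, for $Z\geq2$,
$$\int_{t_1\le Z}M_1\ll\log Z,\qquad\int M_p\ll1,\qquad\int_{t_1>Z}M_p\ll Z^{-1}.$$

Unfolding as in Proposition 4.4, the number of central modules is
$$\ll\int_{t_1\ll X^{3\delta}}M_1(T)\sum_{T'\in H_r(T)}M_{q/r^2}(T')\,dT.$$
The spectral gap for Hecke operators [COU] gives $\eta_0>0$ such that, for $f,f'\ge0$,
$$\int f(T)\sum_{T'\in H_r(T)}f'(T')\,dT\ll r^d\big(\|f\|_1\|f'\|_1+r^{-\eta_0}\|f\|_2\|f'\|_2\big).$$
For fixed $K$ and small $\delta$, the terms with $t_1(T')\ll X^{K\delta}$ therefore contribute $\ll X^d(\delta\log X)^e$. For $m$ odd, the other terms contribute $\ll X^{d+O(\delta)-K\delta}$, as one sees by summing over $T$ first. Taking $K$ large finishes this case.

Let $m$ be even and $K=3$. By Proposition 5.4 and the mirror involution, it remains to count short modules with central mirror. By Proposition 6.2, those with some $|a_i|>1-\kappa$ have a mass which is an arbitrarily small multiple of $X^d\mathcal L$ when $\kappa$ is small.

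For the others, $L$ makes angles $\gg_\kappa1$ with the eigenspaces $\Lambda_\pm$ of $\sigma$. By §2.2 the indices $D_\pm=(T:L\oplus(T\cap\Lambda_\pm))$ satisfy
$$D_+/D_-\asymp_\kappa\mathrm{covol}(T\cap\Lambda_+)/\mathrm{covol}(T\cap\Lambda_-)=X^{O(\delta)}.$$
Now $D_\pm$ is the index of the sublattice of $L^*$ on which $S+M\pm rC^{-1}$ is integral. So it divides $D$ and is unchanged by integral translations of $S$. A prime $\ell\notin\mathcal P$ with $\ell\parallel D$ divides exactly one of $D_\pm$, and each alternative contributes $1$ to $\rho_\ell$.

Let $k_\pm$ be the products of these primes, and write $|D|=D_0k_+k_-$. The proof of Proposition 6.2 bounds the mass in question by
$$X^d\sum_{D_0}b_0(D_0)\sum_{k_+,k_-}\frac1{k_+k_-}\prod_{\ell\mid k_+k_-}(1+O(\ell^{-1})),$$
where $\sum b_0(D_0)<\infty$, $k_\pm\le X^n$, and $|\log(k_+/k_-)|\le O(\delta\log X)+\log D_0$. This is $(O(\delta)+o(1))X^d\log^2X$. ∎

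**6.4. Corollary.** *The $\varphi$-weighted mass of all modules is $\lesssim E(\varphi)$.*

*Proof.* The flip takes weights to weights and preserves $h$. Modulo squares it multiplies $\det C$ by a fixed sign times $h(2X)h(-2X)$, which is a norm from $\mathbb Q(\sqrt q)$ when $m$ is odd. So it preserves $E$. Combine Propositions 5.4 and 6.2 with Lemma 6.3, and let $\delta\to0$. ∎

## 7. The counting formula

Let $v_n$ be the volume of the set of monic real polynomials of degree $n$ with all roots in $[-2,2]$. Put $a_N=2$ for $N\le2$ and $a_N=1$ otherwise. The following statement, with Lemma 3.2, contains Theorem 1.3.

**7.1. Theorem.** *For $n\ne2$ and admissible $q$, uniformly in $\varepsilon$,*
$$\mathcal N(q)\sim\frac{a_Nv_n}{2^{n+1}}\ \mathfrak S(q)\ q^{n(n+1)/4}\Big(\frac{n\log q}e\Big)^e.$$

**7.2. Proof.** Let $\mathcal H$ be the set of monic integral $h$ with roots in $(-2X,2X)$, with $p\nmid h(0)$, and with Galois group $S_n$. By the large sieve [Ga], the last condition excludes $O(X^{d-1/2}\log X)$ polynomials.

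*Poisson summation.* For $h\in\mathcal H$ put $K=\mathbb Q[\beta]$ and $R=\mathbb Z[\beta]$. Over $\mathbb Q$, a module with polynomial $h$ is given by
$$L_{\mathbb Q}=K,\qquad C(x,y)=\mathrm{Tr}\big(\alpha xy/h'(\beta)\big),\qquad\alpha\in K^\times/K^{\times2}.$$
The same holds at each place $v$, and $\alpha_\infty$ records the signature. For a Hecke character $\xi$ of $K$ with $\xi^2=1$, let $\widehat\varphi_v(\xi)=\sum\varphi_v\,\xi_v(\alpha)/|\mathrm{Aut}|$. The sum is over local modules with polynomial $h$, and $|\mathrm{Aut}|=2^n$ at infinity. Then the modules with polynomial $h$ have weighted mass
$$\tfrac12\sum_\xi\prod_v\widehat\varphi_v(\xi).\tag{7.2.1}$$
Indeed, the mass is $\frac12\sum_\alpha\prod_vn_v(\alpha)$, where $n_v$ is the weighted number of local lattices. The group $K^\times/K^{\times2}$ is its own annihilator in the idèles modulo squares, under the Hilbert symbol. The self-dual measure at $v$ gives a point the mass $|2|_v^{n/2}/|\mu_2(K_v)|$. So (7.2.1) is Poisson's formula.

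Call $\xi$ *basic* if $\xi=\psi\circ\mathrm{Norm}$ with $\psi\in\Psi$. These characters are distinct, because $K$ has no quadratic subfield. For them $\xi_v(\alpha)=\psi_v(\pm\det C)$, with a sign depending only on $n$.

*A family with nonnegative transform.* For $\ell\notin\mathcal P$, take the $\ell$-adic modules with $L=R_\ell$ for which the component of $\alpha$ at each maximal ideal $\mathfrak m$ is a unit of $R_{\mathfrak m}$ times one of the following elements:

- $1$, if $\beta^2-4q\notin\mathfrak m$;
- any power of $\ell$ dividing $\beta^2-4q$, if $\beta^2-4q\in\mathfrak m$ and $R_{\mathfrak m}=\mathbb Z_\ell$;
- $1$ or $\beta^2-4q$, in the remaining cases.

Let $\widehat w(\xi)$ be the product over $\ell\notin\mathcal P$ of the transforms of these families. For odd $\ell$ we have $|R_\ell^\times/R_\ell^{\times2}|=|\mu_2(R_\ell)|$. So the factor at $\mathfrak m$ vanishes unless $\xi$ is trivial on $R_{\mathfrak m}^\times$. In that case it is $1$, or $\sum_j\xi_{\mathfrak m}(\ell)^j$, or $1+\xi_{\mathfrak m}(\beta^2-4q)$. Hence $\widehat w(\xi)\ge0$.

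For basic $\xi$, Lemma 3.2(2) shows that $\widehat w(\xi)=w(h)$, the number of ideals $\mathfrak d$ generated by the permitted choices. Note that $w(h)\ll X^\eta$. Let $W(h)\ge0$ be the sum of $\widehat w(\xi)$ over all other $\xi$.

*The average of $w$.* Let $g(h)\ge0$ be a continuous function of the rescaled polynomial times a locally constant function on $\prod_{\ell\in\mathcal P}\mathbb Z_\ell^n$. Assume that it has compact support in the region where the rescaled roots are distinct and lie in $(-2,2)$, where $\lim\Delta\neq0$, and where $p\nmid h(0)$. We claim that
$$\mathcal M(g):=X^d\mathcal L\prod_{\ell\in\mathcal P}(1-\ell^{-1})^e\int g\ \lesssim\ \sum_{h\in\mathcal H}g(h)w(h).\tag{7.2.2}$$

Consider pairs $(k,\rho\bmod k)$ with $k$ squarefree and prime to $\mathcal P$, and $\rho^2\equiv q\pmod k$. For $m$ odd require $k\le X^{n-\eta}$. For $m$ even write $k=k_+k_-$ with $\rho\equiv\pm r\pmod{k_\pm}$, and require $k_\pm\le X^{n/2-\eta}$. If $k\mid h(2\rho)$ and $h'(2\rho)$ is prime to $k$, then $\mathfrak d=(k,\beta-2\rho)$ is permitted.

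The permitted ideals are stable under $\mathfrak d\mapsto(\beta^2-4q)/\mathfrak d$. For $m$ even they are stable under this operation on each factor $\beta\mp2r$ separately. On the support of $g$, the prime-to-$\mathcal P$ norm of $\beta^2-4q$ is $\gg X^{2n}$, and that of each factor is $\gg X^n$. So the images of our ideals are distinct, and $w(h)$ is at least $2^e$ times the number of such pairs.

The constant coefficient of $h$ ranges over intervals of length $\asymp X^n$. Hence the $h$ with $k\mid h(2\rho)$ have total $g$-weight $(1+o(1))k^{-1}X^d\int g$. For $\ell\mid k$, the further condition $\ell\mid h'(2\rho)$ holds for a proportion at most $(1+o(1))/\ell$ if $\ell\le X^{1/2}$, and $O_g(X^{-1/2})$ otherwise. Altogether these conditions remove a proportion $o_z(1)+o(1)$. Finally,
$$2^e\sum_{(k,\rho)}\frac1k=(1+O(\eta)+o_z(1)+o(1))\,\mathcal L\prod_{\ell\in\mathcal P}(1-\ell^{-1})^e.$$
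This proves (7.2.2).

*The other characters.* Suppose that $g=g_\infty\prod g_\ell$. For $\ell\in\mathcal P$, let $\varphi_\ell$ equal $|\mathrm{Aut}|\,g_\ell(h)$ on the module $R_\ell[F]$ with $\alpha=1$, and $0$ on all others. Let $\varphi_\infty$ equal $2^ng_\infty$ where $\alpha$ is totally positive, and $0$ elsewhere. Then $\widehat\varphi_v(\xi)=g_v(h)$ for *every* $\xi$, and $E(\varphi)=\frac12|\Psi|\mathcal M(g)$. So (7.2.1) and Corollary 6.4 give
$$\sum_{h\in\mathcal H}g(h)\big(|\Psi|w(h)+W(h)\big)\lesssim|\Psi|\mathcal M(g).$$
Subtracting (7.2.2) yields
$$\sum_{h\in\mathcal H}g(h)W(h)\le o_z(1)\mathcal M(g)+o(X^d\mathcal L).\tag{7.2.3}$$
By linearity this holds for every $g$.

*Conclusion.* Prescribe a signature $s(h)$ for each $h\in\mathcal H$, in any manner. Put
$$G=\sum_{\psi\in\Psi}\prod_{\ell\in\mathcal P}O_\ell^\psi(h,u_N)\ge0,\qquad G_1=\prod_{\ell\in\mathcal P}O_\ell^1(h,u_N).$$
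Let $\gamma\le1$ be a cutoff of the same kind as $g$. By (7.2.1), the modules with level structure and the prescribed signatures have mass at least
$$2^{-n-1}\sum_{h\in\mathcal H}\gamma(h)\big(G(h)w(h)-G_1(h)W(h)\big).$$
Apply (7.2.2) to $\gamma G$ and (7.2.3) to $\gamma G_1$. Let $\gamma$ increase to $1$, and then let $z\to\infty$. The mass is at least
$$(1-o(1))\,2^{-n-1}v_n\mathfrak S(q)X^d\mathcal L.\tag{7.2.4}$$

This applies to the signatures given by $\Phi_\varepsilon$, and to each of their $2^n$ translates by a fixed vector of signs. These families are disjoint. By Corollary 6.4, all modules with level structure together have mass at most $2^n+o(1)$ times the main term in (7.2.4). So each of the lower bounds is an asymptotic equality, and the modules with $h\notin\mathcal H$ are negligible.

For $h\in\mathcal H$ the only automorphisms are $\pm1$, and $-1$ preserves a level structure exactly when $N\le2$. This accounts for the factor $a_N$. ∎

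**7.3. Proof of Theorem 1.4.** The upper bound follows from Proposition 4.4. The sequence $\mathcal N(q^j)q^{-jd/2}$ is unbounded, by Theorem 7.1 for $n\neq2$ and by §B.1 for $n=2$. So $tZ'/Z=\sum\mathcal N(q^j)t^j$ has radius of convergence $q^{-d/2}$.

If $Z$ were meromorphic on a larger disc, then $tZ'/Z$ would have only simple poles there. This would force $\mathcal N(q^j)\ll q^{jd/2}$, a contradiction. ∎

## 8. Further questions

**8.1.** We have not found the asymptotic behaviour for $n=2$. We expect Theorem 7.1 to remain true in that case when $q$ is a square. The counterexample of §B.2 uses odd $m$.

**8.2.** Our proof gives no rate of convergence, and it needs $p$ to be fixed. The behaviour of $\mathcal N(p)$ as the prime $p$ grows remains open for $n\ge2$.

## Appendix A. Proof of Proposition 4.2

**A.1.** Fix $T'$ and a rational Borel subgroup, with unipotent radical $U$ and nilradical $\mathfrak u$. We first show that
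$$\sum_{T\in H_P(T')}(\mathfrak u_T:\mathfrak u_T\cap\mathfrak u_{T'})\ll P^{d+\eta}.\tag{A.1.1}$$
Work over $\mathbb Z_p$ and put $v(T)=\mathrm{vol}(\mathfrak u_T)/\mathrm{vol}(\mathfrak u_{T'})$. The summand is $v(T)\,(\mathfrak u_{T'}:\mathfrak u_T\cap\mathfrak u_{T'})$.

The exponential and logarithm preserve measure and have bounded denominators. So the last index is comparable to the size of the orbit of $T$ under $U\cap\mathrm{Sp}(T')$. This orbit lies in $H_P(T')$, and $v$ is constant on it. The sum is therefore $\ll(\sum_Tv(T)^{1/2})^2$.

The average of $v^{1/2}$ over $H_P(T')$ is a value of Harish-Chandra's function $\Xi$. It is $\ll P^{-d/2}(\log2P)^{O(1)}$ by [Wa, Lemme II.1.1]. This gives (A.1.1).

**A.2.** Let $P$ be large, and suppose that each simple root $\alpha(t)$ of $T_0$ is at most $P^\eta$ or at least $P^3$. We show that $I_P(T_0)\ll P^{d+O(\eta)}$.

Average over a ball $\Omega$ of fixed radius about $T_0$. Its measure is $\asymp[\mathfrak g_T]^{-1}$ for each $T\in\Omega$. The symmetry of the Hecke correspondence gives
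$$I_P(T_0)\ll\int_{\mathcal A}[\mathfrak g_{T'}]\sum_{T\in H_P(T')\cap\Omega}\nu(T,T')\,dT'.$$
The successive minima of $T$ and $T'$ agree within a factor $\sqrt P$. So the $T'$ which occur satisfy $\int[\mathfrak g_{T'}]\,dT'\ll(\log P)^n$. For the same reason, the flag defined by the large gaps of $T$ is part of the reduced flag of $T'$.

Let $\mathfrak n\subset\mathfrak u$ be the nilradicals of these two flags. Then $[\mathfrak g_T]\ll P^{O(\eta)}/\mathrm{covol}(\mathfrak n_T)$. Minkowski's theorem gives $[\mathfrak g_T\cap\mathfrak g_{T'}]\gg1/\mathrm{covol}(\mathfrak n_T\cap\mathfrak n_{T'})$. Hence
$$\nu(T,T')\ll P^{O(\eta)}(\mathfrak u_T:\mathfrak u_T\cap\mathfrak u_{T'}).$$
Since $\mathfrak u$ depends only on $T'$, (A.1.1) applies.

**A.3.** Every $T''\in H_{PQ}(T)$ lies in $H_Q(T')$ for some $T'\in H_P(T)$. By (4.1.1), $\nu(T'',T)\ll\nu(T'',T')\nu(T',T)$. So there is a constant $K=K(n)$ with
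$$I_{PQ}(T)\le K\,I_P(T)\sup_{T'}I_Q(T').$$

Choose large powers $P_0,\dots,P_n$ of $p$ with $P_j^\eta\ge P_{j-1}^3$. For each $T$, one of the $n+1$ disjoint intervals $(P_j^\eta,P_j^3)$ contains no simple root. For that $j$, §A.2 gives $KI_{P_j}(T)\le P_j^{d+O(\eta)}$, provided $P_0$ is large enough.

For $P\le P_n$ the sum $I_P(T)$ is bounded uniformly in $T$, since $\nu(T',T)\ll(\mathfrak g_{T'}:\mathfrak g_T\cap\mathfrak g_{T'})$. Induction on $P$ gives $\sup_TI_P(T)\ll P^{d+O(\eta)}$. As $\eta$ is arbitrary, the proposition follows. ∎

## Appendix B. The case $n=2$

**B.1.** Let $m$ be even and $r\equiv1\pmod N$. We show that
$$\mathcal N(q)\gg X^3\log X/(\log\log X)^2.$$
Let $Q$ be the prime-to-$p$ part of $4N^2$. Take a prime $k\equiv1\pmod4$ with $p\neq k\le X^2/Q^2$. Take an integer $0<t<X$ with $p\mid t$ and $t\equiv2r\pmod Q$. Put $\beta=t+Q\sqrt k$. A root $F$ of $x^2-\beta x+q$ is an ordinary Weil number.

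Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt k)$, and let $\mathfrak d\mid\beta^2-4q$ be an ideal prime to $2pN$. Define an $\mathcal O$-lattice $T\subset\mathbb Q(F)$ by its completions:

- $\mathcal O_\ell\oplus\mathcal O_\ell\,\iota/2N$ for $\ell\mid N$;
- $\mathcal O_\ell[F]$ for the other $\ell\mid2p$;
- $\mathcal O_\ell\oplus\mathfrak d_\ell^{-1}\iota$ for all remaining $\ell$.

It is stable under $F$ and under complex conjugation $\tau$. At primes dividing $N$ it splits under $\tau$, and $F\equiv1\pmod N$.

The narrow class number of $\mathcal O$ is odd. So there are an ideal $I$, and an $\alpha\in\mathbb Q(\sqrt k)$ of any prescribed signature, for which $\mathrm{Tr}(\alpha x\bar y/\iota)$ is unimodular on $IT$. Thus each triple $(k,t,\mathfrak d)$ gives a $\Phi_\varepsilon$-positive module with level structure. The module determines $h$, and $T^-/\iota T^+$ determines $\mathfrak d$.

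Fix $t$. Let $d_\pm\le X^{1/4}$ be coprime, squarefree and prime to $2pN(t^2-4q)$. If $Q^2k\equiv(t\mp2r)^2\pmod{d_\pm}$, we may take $\mathfrak d=(d_+,\beta-2r)(d_-,\beta+2r)$. By the Bombieri–Vinogradov theorem the number of triples $(k,d_+,d_-)$ is
$$\gg\frac{X^2}{\log X}\Big(\frac{\log X}{\log\log X}\Big)^2.$$
Summing over $t$ gives the claim.

**B.2. Proof of Proposition 1.5.** Let $p\equiv1\pmod4$ and let $m$ be odd. By Lemma 3.2 and its proof, $\mathfrak S(q)\ll L(1,\chi)$ with an absolute constant. By [BCE], $L(1,\chi)$ takes arbitrarily small values as $p$ runs over these primes.

Consider the triples
$$C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}s_1&s_2\\s_2&s_3\end{pmatrix},\qquad M=0,$$
where the $s_i$ are positive integers with $s_2\le X/3$, $s_1s_3\le X^2/9$ and $p\nmid s_2^2-s_1s_3$. They are modules with $h=(x-2s_2)^2-4s_1s_3$. Each isomorphism class occurs at most four times. For large $m$ they give at least $c_0X^3\log X$ classes, with $c_0>0$ absolute. Each $h$ occurs $O(X^\eta)$ times.

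Suppose that the formula of Theorem 7.1 held for every $\varepsilon$. Composing $\varepsilon$ with automorphisms of $\mathbb C$ moves $\Phi_\varepsilon$ by $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and each $\mathcal N(q)$ is a locally constant function on this group. By Baire's theorem there are a Galois number field $k$ and a coset of $\mathrm{Gal}(\overline{\mathbb Q}/k)$ on which
$$\mathcal N(q)\ll L(1,\chi)X^3\log X$$
for all large odd $m$, with an absolute constant.

By the large sieve, for all but $O_k(X^{5/2}\log X)$ of the $h$, the quartic $x^2h(x+q/x)$ is irreducible modulo some prime which splits completely in $k$. A Frobenius element at that prime permutes the four roots cyclically. It therefore permutes the four CM types transitively. So the average of $\mathcal N(q)$ over the coset is at least $(c_0/4-o(1))X^3\log X$. This is a contradiction when $L(1,\chi)$ is small. ∎
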